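\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{The rigid limit of nonlinear elastodynamics\\ and the time of validity of the Euler top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

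\begin{abstract}
We derive the equations of a freely rotating rigid body from three-dimensional nonlinear elastodynamics, and we determine how long they remain valid. The body is hyperelastic and undamped, has an arbitrary smooth shape, and has stiffness $\e^{-2}$. We first show that for general data, carrying vibrations of size $\delta$, the solution stays smooth and nearly rigid for a time $c/(\delta+\e)$. We then consider a body thrown from rest by arbitrary smooth loads. For every $L$ and small $\e$, it stays smooth up to the time $L\e^{-2}|\log\e|$, and its rotation obeys the equations of the Euler top with a quartic correction, up to a remainder $O(\e^4)$. Finally, for a generic tumbling motion, we prove that the error of the rigid model at time $t$ is exactly of order $\min(1,\e^2t)$. No nonresonance condition on the elastic frequencies is required.
\end{abstract}

\section{Introduction}
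This introduction presents the equations of a free elastic body and the small parameter which measures its stiffness. We then describe the rigid model and its first correction, review earlier work, and state our results.

\subsection{The elastodynamics problem}
Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outer normal $\nu$. An elastic body with reference configuration $\Omega$ is described by:
\begin{itemize}[label=--,itemsep=0pt]
\item the position $y(t,x)\in\R^3$ of the material point $x$ at time $t$;
\item a density $\rho\in C^\infty(\overline\Omega)$, $\rho>0$;
\item a stored energy $W\in C^\infty(\overline\Omega\times\mathcal U)$, where $\mathcal U=\{P\in\R^{3\times3}:\operatorname{dist}(P,SO(3))<d_0\}$ and $d_0>0$ is small.
\end{itemize}
We write $S=\partial_PW$ for the stress and $\bA_0(x)=\partial_P^2W(x,I)$ for the elasticity tensor. The material is frame indifferent, and the reference state is stress free and stable: for all $R\in SO(3)$,
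\begin{equation}\label{hyp}
W(x,RP)=W(x,P),\qquad W(x,I)=0,\qquad S(x,I)=0,\qquad \bA_0(x)P:P\geq c|P+P^T|^2 .
\end{equation}
It may be inhomogeneous and anisotropic. The body is not attached to anything, and it may be subject to a body force $f$ and a surface traction $g$.

\subsection{The dimensionless parameter}
Let $L_0$ be the size of the body, $\rho_0$ its typical density, $E_0$ its typical elastic modulus, and $t_0$ the time it takes to turn by one radian. These scales form one dimensionless number,
$$\e=\frac{L_0}{t_0}\sqrt{\frac{\rho_0}{E_0}},$$
which compares the speed of the material points with that of the elastic waves. In dimensionless variables, the equations of motion are
\begin{equation}\label{elasto}
\begin{cases}
\rho\,\partial_t^2y=\e^{-2}\operatorname{div}S(x,\nabla y)+\rho f&\text{in }\Omega,\\
\e^{-2}S(x,\nabla y)\nu=g&\text{on }\partial\Omega .
\end{cases}
\end{equation}
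We normalize $\int\rho=1$ and $\int\rho x=0$. Throughout the paper, the loads $f\in C^\infty(\R\times\overline\Omega)$ and $g\in C^\infty(\R\times\partial\Omega)$ do not depend on $\e$ and vanish for $t\notin[0,1]$. Smooth initial data are called \emph{compatible} if the Taylor series in time computed from the first line of \eqref{elasto} satisfies the second one. Such data launch a unique maximal smooth solution (Proposition \ref{koch}), whose lifespan is denoted by $T^*$.

\subsection{The rigid regime}
A deformation close to a rigid one can be written in the frame of Eckart \cite{eckart}:
\begin{equation}\label{frame}
y=a+R(x+u),\qquad R\in SO(3),\qquad \int\rho u=0,\qquad\int\rho\, x\times u=0 .
\end{equation}
Here $a=\int\rho y$, and $R$ is the rotation in the polar decomposition of $\int\rho\,y\otimes x$. The angular velocity $\omega$ and the angular momentum $M$ in this frame are defined by $\dot R=R\hat\omega$, where $\hat\omega=\omega\times\cdot$, and by $RM=\int\rho(y-a)\times\partial_ty$. The center of mass obeys $\ddot a=\int\rho f+\int_{\partial\Omega}g$ and plays no further role. The balance of angular momentum gives
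\begin{equation}\label{balance}
\dot R=R\hat\omega,\qquad\dot M=M\times\omega+\tau(t,R,u),
\end{equation}
with $\tau=\int\rho(x+u)\times R^Tf+\int_{\partial\Omega}(x+u)\times R^Tg$. The rigid model closes this system by setting $u=0$ and $\omega=\II^{-1}M$, where $\II\omega=\int\rho\,x\times(\omega\times x)$. Without loads, it is the Euler top, with energy $H_0(M)=\frac12M\cdot\II^{-1}M$.

The first correction comes from the centrifugal forces. Let $V^1$ be the space of $H^1$ fields which satisfy the two constraints in \eqref{frame}. For $M\in\R^3$, let $w_M\in V^1$ solve the linear static problem
\begin{equation}\label{wM}
\forall\phi\in V^1,\qquad\int\bA_0\nabla w_M:\nabla\phi=\int\rho\,(\II^{-1}M\times x)\cdot(\II^{-1}M\times\phi),
\end{equation}
and set
\begin{equation}\label{Heps}
K(M)=\frac12\int\bA_0\nabla w_M:\nabla w_M,\qquad H_\e=H_0-\e^2K .
\end{equation}
The function $K$ is a homogeneous polynomial of degree four. The choice $\phi=x$ in \eqref{wM} shows that $K(M)>0$ for $M\neq0$. The \emph{corrected top} is the system
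\begin{equation}\label{top}
\dot R=R\hat\omega,\qquad \dot M=M\times\omega,\qquad\omega=\nabla H_\e(M).
\end{equation}
At a formal level, such corrections are classical. Elastic yielding is the explanation given by Newcomb \cite{newcomb} and Love \cite{love} for the discrepancy between Euler's period and the observed wobble of the Earth. The quartic term is also the centrifugal distortion of molecular spectroscopy \cite{wilson}. Its effect is of order one only on times of order $\e^{-2}$, so its justification requires solutions of \eqref{elasto} on such times.

\subsection{Long time existence for stiff systems}
For finitely many degrees of freedom, the realization of a constraint by a stiff potential is well understood. Rubin and Ungar \cite{rubin} and Takens \cite{takens} identified the limit, and Benettin, Galgani and Giorgilli \cite{bgg} controlled the vibrations on exponentially long times. Ebin \cite{ebin} treated the incompressible limit from this point of view; see \cite{drivas} for a recent discussion in continuum mechanics.

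For \eqref{elasto}, the existence of the solution is itself the main issue. The system is quasilinear and hyperbolic, and conservation of energy does not prevent singularities. Local existence with a traction condition is due to Shibata and Kikuchi \cite{shibata} and Koch \cite{koch}; see \cite{beigwp,aos} for relativistic and self-gravitating bodies. In the time variable $t/\e$, a rotating body has data of size $\e$. The usual lifespan for small data therefore corresponds to $t=O(1)$, that is, to a bounded angle of rotation.

Large time results were obtained for thin plates by Abels, Mora and M\"uller \cite{amm} and for thin rods by Abels and Ameismeier \cite{aa}, in regimes where the deformation gradient stays close to the identity. Steadily rotating bodies were constructed by Beig and Schmidt \cite{beigschmidt}. Grandmont, Maday and M\'etier \cite{gmm} constructed weak solutions of a model with large rotations and small deformations. To our knowledge, it was not known whether a tumbling solution of \eqref{elasto} stays smooth for an unbounded number of revolutions as $\e\to0$, nor how long the Euler top describes it.

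\subsection{Main result}
The following statement summarizes Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

\begin{theorem}\label{main}
Assume \eqref{hyp} and let $\e$ be small.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item A freely spinning body with vibrations of size $\delta=O(1)$ stays smooth and nearly rigid for a time $c/(\delta+\e)$.
\item If the body is thrown from rest by the loads $f,g$, then $\e^2T^*/|\log\e|\to\infty$ as $\e\to0$. For $1\leq t\leq L\e^{-2}|\log\e|$, with $L$ arbitrary, one has $u=\e^2w_M+O(\e^4)$ and $\omega=\nabla H_\e(M)+O(\e^4)$.
\item For a generic tumbling motion, on the same interval, the error of the corrected top is $O(\e^4t)$, while the error of the Euler top up to time $t$ is exactly of order $\min(1,\e^2t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The time of validity $\e^{-2}$ of the Euler top is thus sharp. We do not claim that the lower bounds on the lifespan are optimal.
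\end{remark}

Let us explain the proof. We subtract from the deformation a slow part, which is a function of $(t,R,M)$. The remaining vibration $(v,r)$ solves, up to small terms,
\begin{equation}\label{model}
\e\dot v=r-\e B(t)v,\qquad\e\dot r=-A(t)v-\e B(t)r .
\end{equation}
Here $B$ is the Coriolis operator, which is bounded and skew-symmetric, and $A$ is elliptic with $\dot A=O(\e^2)$. Space derivatives commute neither with $A$ nor with the boundary condition, and they produce terms of size $1/\e$. We therefore estimate time derivatives only, and we recover space derivatives by ellipticity. This method was used by Schochet \cite{schochet} for the incompressible limit in a bounded domain, and by Bresch and M\'etivier \cite{bm} and M\'esognon-Gireau \cite{mg} for singular limits with variable coefficients. It gives point (1).

It does not suffice for point (2). The time derivative of the energy of \eqref{model} contains the term $\e(\dot Bv,r)$, and $\dot B$ is of order one for a tumbling body. Gronwall's lemma then loses a factor $e^{C/\e}$ at time $\e^{-2}$, which no expansion in powers of $\e$ can compensate. Averaging mode by mode is obstructed by the small gaps between high elastic frequencies.

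However, this term is of lower order. It is bounded by the total wave action, which is the sum over all modes of the energy divided by the frequency. The action is an adiabatic invariant whose conservation relies only on the gap between positive and negative frequencies. After two corrections, it grows at the rate $\e^2$. Coupled with the estimate of the time derivatives, it gives the same rate for high Sobolev norms, at the price of a fixed power of $\e$.

The paper is organized as follows:
\begin{itemize}[label=--,itemsep=0pt]
\item Section \ref{sec2} gives the equations in the moving frame and constructs the slow part;
\item Section \ref{sec3} proves the estimate of the time derivatives, and point (1);
\item Section \ref{sec4} constructs the adiabatic invariant and proves point (2);
\item Section \ref{sec5} proves point (3).
\end{itemize}

\subsection{Notations}
\subsubsection{Functional spaces}
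Integrals are over $\Omega$ unless otherwise indicated. The norm of $H^k(\Omega)$ is $|\cdot|_k$, and $(\phi,\psi)=\int\rho\,\phi\cdot\psi$. For $k\geq0$ we set
$$V^k=\Big\{\phi\in H^k(\Omega)^3:\int\rho\phi=0,\ \int\rho\,x\times\phi=0\Big\}.$$
The dual of $V^1$ is $V^{-1}$, with norm $|\cdot|_{-1}$. We embed $V^0$ in $V^{-1}$ through $(\cdot,\cdot)$, and we use the same brackets for the duality. Matrices carry the Frobenius norm.

\subsubsection{Operators and quantities}
We set $D=\e\partial_t$, and we usually omit the variable $x$ in $W$ and $S$. The orthogonal projection onto $V^0$ is $\Pi$. The Coriolis operator $B_\omega\phi=\Pi(\omega\times\phi)$ is skew-symmetric on $V^0$ and bounded on every $V^k$. For a matrix field $P$, we define $\nabla^*P\in V^{-1}$ by $(\nabla^*P,\phi)=\int P:\nabla\phi$. Finally,
$$A_0=\nabla^*\bA_0\nabla,\qquad\mathcal A_\e(w)=\e^{-2}\nabla^*S(I+\e^2\nabla w),\qquad(\ell(t,R),\phi)=\int\rho f\cdot R\phi+\int_{\partial\Omega}g\cdot R\phi .$$
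Constants may depend on the body and on the loads, but never on $\e$ or $t$.

\section{The equations in the moving frame}\label{sec2}
\subsection{Hamiltonian variables}
We use the variables of the rotation-vibration Hamiltonian \cite{wilson,watson}. For small $u\in V^0$, let
$$\II_u\omega=\int\rho\,x\times(\omega\times(x+u)),\qquad\kappa(\mu,u)=\frac12\,\II_u^{-1}\mu\cdot\II\,\II_u^{-1}\mu .$$
The matrix $\II_u$ is symmetric, because $\int\rho\,u\otimes x$ is symmetric. The function $\kappa$ depends on $u$ only through $\int\rho\,u\otimes x$. Its gradient $\partial_u\kappa\in V^0$ therefore lies in a fixed finite dimensional space of linear vector fields.

Let $y$ be a smooth solution of \eqref{elasto}. We split its velocity in the moving frame as
$$\mathsf v:=R^T(\partial_ty-\dot a)=\dot u+\omega\times(x+u)=\alpha\times x+p,\qquad p=\Pi\mathsf v=\dot u+B_\omega u .$$
Computing $\int\rho\,x\times\mathsf v$ and $M=\int\rho(x+u)\times\mathsf v$, we find $\II\alpha=\II_u\omega$ and $\II_u\alpha=\mu$, where $\mu=M-\int\rho\,u\times p$. It follows that
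$$\partial_\mu\kappa(\mu,u)=\omega,\qquad(\partial_u\kappa(\mu,u),\phi)=-(\alpha\times x,\omega\times\phi),\qquad\frac12(\mathsf v,\mathsf v)=\kappa(\mu,u)+\frac12(p,p).$$
We test \eqref{elasto} against $R\phi$, with $\phi\in V^1$. Since $R^T(\partial_t^2y-\ddot a)=\dot{\mathsf v}+\omega\times\mathsf v$ and $S(RP)=RS(P)$, this gives
$$\dot p+B_\omega p+\partial_u\kappa(\mu,u)+\e^{-2}\nabla^*S(I+\nabla u)=\ell(t,R).$$
With the scaling $u=\e^2w$, $p=\e q$, we obtain
\begin{equation}\label{sys}
\begin{cases}
Dw=q-\e B_\omega w,\\
Dq=-\mathcal A_\e(w)-\e B_\omega q-\gamma+\ell,
\end{cases}
\end{equation}
where
\begin{equation}\label{coef}
\mu=M-\e^3\int\rho\,w\times q,\qquad\omega=\partial_\mu\kappa(\mu,\e^2w),\qquad\gamma=\partial_u\kappa(\mu,\e^2w).
\end{equation}
The second equation of \eqref{sys} holds in $V^{-1}$ and contains the boundary condition. By \eqref{balance}, the slow variable $\xi=(t,R,M)$ satisfies
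\begin{equation}\label{slowode}
\dot\xi=Z(\xi,w,q):=\big(1,\ R\hat\omega,\ M\times\omega+\tau(t,R,\e^2w)\big).
\end{equation}
We set $\gamma_0(M)=\partial_u\kappa(M,0)$, so that \eqref{wM} reads $A_0w_M=-\gamma_0(M)$.

\subsection{The slow manifold}
Fix $M_{\max}>0$ and let $\Xi=\R\times SO(3)\times\{|M|\leq M_{\max}\}$. For a family of smooth maps $\phi:\Xi\to V^{10}$, we write $\phi=\cO(\e^n)$ if $\phi$ and each of its derivatives in $\xi$ are bounded by a constant times $\e^n$. The differential in $\xi$ is denoted by $d$. The next lemma is an instance of the usual iterative construction of slow manifolds (see \cite{kreiss,mackay}). We solve the nonlinear static problem exactly at each step, so that no residual appears on the boundary.

\begin{lemma}\label{slow}
For every integer $N\geq3$ and $\e\leq\e_0(N)$, there are smooth maps $\bar w,\bar q,e_1,e_2:\Xi\to V^{10}$ such that
\begin{equation}\label{sloweq}
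\begin{cases}
\e\,d\bar w\,\bar Z=\bar q-\e B_{\bar\omega}\bar w-e_1,\\
\e\,d\bar q\,\bar Z=-\mathcal A_\e(\bar w)-\e B_{\bar\omega}\bar q-\bar\gamma+\ell-e_2,
\end{cases}
\end{equation}
where $\bar\mu,\bar\omega,\bar\gamma,\bar Z$ are the quantities \eqref{coef}, \eqref{slowode} evaluated at $(\xi,\bar w(\xi),\bar q(\xi))$. Moreover:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $\bar w=w_M+A_0^{-1}\ell+\cO(\e^2)$ and $\bar q=\cO(\e)$;
\item in $C^7(\Xi;V^{10})$, the norms of $e_1,e_2$ are at most $\e^N$, and those of $\bar w,\bar q$ are bounded independently of $N$;
\item $\bar w=\bar q=0$ on the set $\{t\leq0,\ M=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Propositions \ref{products} and \ref{elliptic}, the map $\Psi(u)=A_0^{-1}\nabla^*S(I+\nabla u)$ is smooth from a small ball of $V^{10}$ to $V^{10}$, with bounded derivatives. It satisfies $\Psi(0)=0$ and $\Psi'(0)=\mathrm{Id}$, so it has a local inverse. The map $\Theta_\e(\phi)=\e^{-2}\Psi^{-1}(\e^2\phi)$ equals $\phi+O(\e^2)$, with all its derivatives, on bounded sets. It satisfies $\mathcal A_\e(\Theta_\e(\phi))=A_0\phi$.

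Starting from $w^0=q^0=0$, we define
\begin{align*}
q^{n+1}&=\e\,(dw^n\,Z^n+B_{\omega^n}w^n),\\
w^{n+1}&=\Theta_\e\big(A_0^{-1}(\ell-\lambda^n)\big),\qquad\lambda^n=\gamma^n+\e\,(dq^n\,Z^n+B_{\omega^n}q^n),
\end{align*}
where $\omega^n,\gamma^n,Z^n$ are evaluated at $(\xi,w^n,q^n)$. By induction, $w^n=\cO(1)$ and $q^n=\cO(\e)$. Hence $\lambda^n=\gamma_0+\cO(\e^2)$, and (1) holds for every iterate with $n\geq1$.

In $q^{n+1}$ and in $\lambda^n$, every occurrence of $(w^n,q^n)$ carries at least one factor $\e$. Therefore, if $(w^n-w^{n-1},q^n-q^{n-1})=\cO(\e^{n-1})$, then $q^{n+1}-q^n$, $\lambda^n-\lambda^{n-1}$ and $w^{n+1}-w^n$ are $\cO(\e^n)$. By induction this holds for all $n\geq1$. We take $(\bar w,\bar q)=(w^{N+1},q^{N+1})$. Then \eqref{sloweq} holds with $e_1=q^{N+1}-q^{N+2}$ and $e_2=\lambda^N-\lambda^{N+1}$, which are $\cO(\e^{N+1})$. Together with (1), this gives (2) when $\e_0(N)$ is small.

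Finally, suppose that $w^n$ and $q^n$ vanish on $\{t\leq0,M=0\}$. On this set, $\ell$, $\omega^n$ and $\gamma^n$ vanish and $Z^n=(1,0,0)$. Hence $w^{n+1}$ and $q^{n+1}$ vanish there too, which proves (3).
\end{proof}

\subsection{The equations for the vibrations}
We set $v=w-\bar w(\xi)$, $r=q-\bar q(\xi)$ and $B=B_\omega$. Subtracting \eqref{sloweq} from \eqref{sys} gives
\begin{equation}\label{vib}
\begin{cases}
Dv=r-\e Bv+F_1,\\
Dr=-\nabla^*\Sigma-\e Br-(\gamma-\bar\gamma)+F_2,
\end{cases}
\end{equation}
with
\begin{equation}\label{F12}
F_1=e_1-\e B_{\omega-\bar\omega}\bar w-\e\,d\bar w\,(Z-\bar Z),\qquad F_2=e_2-\e B_{\omega-\bar\omega}\bar q-\e\,d\bar q\,(Z-\bar Z),
\end{equation}
and
\begin{equation}\label{Sigma}
\Sigma=\frac{S(I+\e^2\nabla w)-S(I+\e^2\nabla\bar w)}{\e^2}=\tilde\bA\nabla v,\qquad\tilde\bA=\int_0^1\partial_P^2W(I+\e^2\nabla\bar w+\theta\e^2\nabla v)\,d\theta .
\end{equation}
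The slow part is evaluated at the exact value of $\xi(t)$. For this reason, instabilities of the rigid motion will play no role in the estimates.

\section{Uniform existence for general data}\label{sec3}
The aim of this section is the following result.

\begin{theorem}\label{thmA}
Let $f=g=0$ and $\Lambda>0$. There are $\e_0,c,C>0$ such that the following holds for $\e\leq\e_0$, $0\leq\delta\leq\Lambda$ and $|\omega_0|\leq\Lambda$. Consider smooth compatible data
$$y(0)=x+\e u_0,\qquad\partial_ty(0)=\omega_0\times x+u_1,\qquad|u_0|_4+|u_1|_3\leq\delta .$$
Then $T^*>c/(\delta+\e)$, and for $0\leq t\leq c/(\delta+\e)$,
\begin{equation}\label{estA}
|u|_4+\e|\dot u|_3+|\omega-\II^{-1}M|\leq C\e(\delta+\e).
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{balance} and \eqref{estA}, $(R,M)$ solves the equations of the Euler top up to $O(\e(\delta+\e))$. This includes ill-prepared data, for which $\delta$ is of order one and the vibrations carry as much energy as the rotation.
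\end{remark}

Let $m\in\{3,5\}$. We write $v_j=D^jv$, $r_j=D^jr$, and
$$X_j=|v_j|_{m+1-j}+|r_j|_{m-j},\qquad X=X_0+\dots+X_{m+1}.$$
The theorem rests on the next estimate. Its precise form, in which the rate $\e$ only multiplies a weaker norm, will be needed in Section \ref{sec4}.

\begin{proposition}\label{high}
There are $c_0,C>0$, independent of $N$, such that the following holds for $\e\leq\e_0(N)$. On any time interval where $|M|\leq M_{\max}$ and $\e X_0\leq c_0$, one has
\begin{equation}\label{XX0}
X\leq C(X_0+\e^N),\qquad\e X\leq1,
\end{equation}
and there is a $C^1$ function $E$ such that $C^{-1}E\leq X^2+\e^{2N}\leq CE$ and
\begin{equation}\label{dE}
\dot E\leq C(\e^2+\e X)X^2+C\e\,(|v|_m+|r|_{m-1})X+C\e^{N-1}X .
\end{equation}
\end{proposition}

\begin{proof}
There are three steps:
\begin{itemize}[label=--,itemsep=0pt]
\item Step 1: we estimate the coefficients and the source terms of \eqref{vib}.
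\item Step 2: we exchange space and time derivatives.
\item Step 3: we prove an energy estimate for the highest time derivative.
\end{itemize}
The only bounds on the slow manifold that we use are those of Lemma \ref{slow} (2). This is why the constants do not depend on $N$.

\medskip
\textbf{Step 1}\qquad Let $0\leq n\leq m+1$ and $Y=X_0+\dots+X_n$, and assume that $\e Y\leq1$. We claim that, for $0\leq j\leq n$,
\begin{align}
|D^j\xi|+|D^j\omega|+|D^j\bar w|_{10}+|D^j\bar q|_{10}&\leq C\e&&\text{if }j\geq1,\label{a}\\
|D^j(\omega-\bar\omega)|+|D^j(\gamma-\bar\gamma)|_{10}&\leq C\e^2|v_j|_0+C\e^3(Y+Y^2)\leq C\e^2Y,\label{b}\\
|D^jF_1|_{10}+|D^jF_2|_{10}&\leq C(\e^3Y+\e^N)&&\text{if }j\leq m,\label{c}\\
|D^j\Sigma-\bA_0\nabla v_j|_{m-j}&\leq C\e Y&&\text{if }j\leq m.\label{d}
\end{align}
Consider the finite dimensional vector
\begin{equation}\label{zeta}
\zeta=\Big(\e^2\int\rho\,v\otimes x,\ \mu-\bar\mu\Big),\qquad\mu-\bar\mu=-\e^3\int\rho\,(v\times\bar q+\bar w\times r+v\times r).
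\end{equation}
By \eqref{coef}, both $\omega-\bar\omega$ and $\gamma-\bar\gamma$ have the form $\Phi(\xi,\zeta)\zeta$, where $\Phi$ is bounded in $C^7$ for small $\zeta$.

We argue by induction on $j$. Suppose that $|D^i\xi|\leq C\e$ for $1\leq i\leq j$, which is an empty condition for $j=0$. The same bound then holds for $D^i\bar w$, $D^i\bar q$ and $D^i\bar\omega$. Leibniz' rule gives, for $0\leq i\leq j$,
$$|D^i\zeta|\leq C\e^2|v_i|_0+C\e^3(Y+Y^2)\leq C\e^2Y\leq C\e .$$
When $i=m+1$, we used here that $|\int\rho\,w\times r_{m+1}|\leq C|w|_1|r_{m+1}|_{-1}$. It follows that $|D^i\Phi(\xi,\zeta)|\leq C\e$ for $1\leq i\leq j$. This proves \eqref{b}, and then \eqref{a}, at the order $j$.

If $j\leq m$, then $|D^j(Z-\bar Z)|\leq C\e^2Y$. Indeed, the difference of the torques is linear in $\e^2v$ and continuous on $H^1$, and $|v_i|_1\leq Y$ for $i\leq j$. This gives \eqref{c}. It also gives $|D^{j+1}\xi|=\e|D^jZ|\leq C\e$, which closes the induction.

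For \eqref{d} we use the norms $\|\cdot\|_{m,j}$ of Proposition \ref{products}. We have $\|\nabla v\|_{m,j}\leq Y$ and $\|\nabla\bar w\|_{m,j}\leq C$. Hence $\|\tilde\bA-\bA_0\|_{m,j}\leq C\e^2(1+Y)\leq C\e$, and \eqref{d} follows from \eqref{Sigma}.

\medskip
\textbf{Step 2}\qquad We apply $D^j$ to \eqref{vib}, with $j\leq\min(n,m)$, and we apply $A_0^{-1}$ to the second equation. Step 1 and Proposition \ref{elliptic} give
\begin{equation}\label{exchange}
|v_{j+1}-r_j|_{m-j}+|A_0^{-1}r_{j+1}+v_j|_{m+1-j}\leq C(\e Y+\e^N).
\end{equation}
The norms $|A_0^{-1}\cdot|_{k+2}$ and $|\cdot|_k$ are equivalent on $V^k$ for $k\geq-1$. Therefore
\begin{equation}\label{updown}
X_{j+1}\leq C(X_j+\e Y+\e^N),\qquad X_j\leq C(X_{j+1}+\e Y+\e^N).
\end{equation}
We use the first inequality successively with $j=n=0,1,\dots,m$. At each stage it gives $X_0+\dots+X_{n+1}\leq C(X_0+\e^N)$. If $c_0$ and $\e$ are small, the hypothesis $\e Y\leq1$ therefore holds at the next stage. This proves \eqref{XX0}.

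From now on $n=m+1$ and $Y=X$. Iterating both inequalities in \eqref{updown} from the index $m$, and absorbing the term $C\e X$, we get
\begin{equation}\label{recover}
X\leq C(|v_m|_1+|r_m|_0+\e^N).
\end{equation}
We can also iterate \eqref{exchange} upwards with one space derivative less. This gives
\begin{equation}\label{lower}
X':=\sum_{j=0}^m\big(|v_j|_{m-j}+|r_j|_{m-1-j}\big)\leq C(|v|_m+|r|_{m-1}+\e X+\e^N).
\end{equation}

\medskip
\textbf{Step 3}\qquad Let $z=r-\e Bv$ and $z_j=D^jz$, so that $|z_j-r_j|_0\leq C\e X$ for $j\leq m$. The system \eqref{vib} becomes
\begin{equation}\label{zsys}
Dv=z+F_1,\qquad Dz=-\nabla^*\Sigma-2\e Bz+F_3,
\end{equation}
with $F_3=F_2-\e BF_1-(\gamma-\bar\gamma)-\e(DB)v-\e^2B^2v$. We set
$$\bA=\partial_P^2W(I+\e^2\nabla w),\qquad\bar\bA=\partial_P^2W(I+\e^2\nabla\bar w),\qquad\Gamma=D^m\Sigma-\bA\nabla v_m,$$
and
$$E=\frac12(z_m,z_m)+\frac12\int\bA\nabla v_m:\nabla v_m+\int\Gamma:\nabla v_m+\e^{2N}.$$
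We have $|\bA-\bA_0|_{L^\infty}\leq C\e$, so $|\Gamma|_0\leq C\e X$ by \eqref{d}. The coercivity of $A_0$ and \eqref{recover} then show that $E$ is equivalent to $X^2+\e^{2N}$. We apply $D^m$ to \eqref{zsys} and use $(Bz_m,z_m)=0$. The two terms $\int D^m\Sigma:\nabla z_m$ cancel, and there remains
\begin{equation}\label{identity}
DE=\big(z_m,D^mF_3-2\e[D^m,B]z\big)+\int D^m\Sigma:\nabla D^mF_1+\int\Big(\frac12(D\bA)\nabla v_m+D\Gamma\Big):\nabla v_m .
\end{equation}

\textit{- Control of the source terms.}\quad By \eqref{a}, \eqref{b} and \eqref{c},
$$|D^mF_3|_0+\e|[D^m,B]z|_0\leq C\e^2X'+C\e^3(X+X^2)+C\e^N .$$
By \eqref{c} and \eqref{d}, the second term of \eqref{identity} is at most $CX(\e^3X+\e^N)$.

\textit{- Control of the quasilinear terms.}\quad We have $D\bA=\e^2\partial_P^3W(I+\e^2\nabla w)\nabla(D\bar w+v_1)$. Proposition \ref{products} and \eqref{a} give
\begin{equation}\label{DA}
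\|D\bA\|_{m-1,m-1}\leq C(\e^3+\e^2X).
\end{equation}
This also bounds $D\bA$ in $L^\infty$, since $m-1\geq2$. Next, $D\Sigma=\bA\nabla v_1+(\bA-\bar\bA)\nabla D\bar w$, and therefore
$$D\Gamma=D^m\big((\bA-\bar\bA)\nabla D\bar w\big)+\sum_{i=1}^m\binom mi(D^i\bA)\nabla v_{m+1-i}-(D\bA)\nabla v_m .$$
The first term is $O(\e^3X)$ in $L^2$, because $\|\bA-\bar\bA\|_{m,m}\leq C\e^2X$ and $\|\nabla D\bar w\|_{m,m}\leq C\e$. In the sum, $D^i\bA$ is bounded in $H^{m-i}$ by \eqref{DA}, and $\nabla v_{m+1-i}$ is bounded in $H^{i-1}$ by $X$. The two indices add up to $m-1\geq2$, so the product is controlled in $L^2$. Hence $|D\Gamma|_0\leq C(\e^3+\e^2X)X$.

\textit{- Conclusion.}\quad We have shown that $DE\leq C(\e^3+\e^2X)X^2+C\e^2X'X+C\e^NX$. Dividing by $\e$ and using \eqref{lower} gives \eqref{dE}.
\end{proof}

\begin{remark}\label{continue}
Under the hypotheses of Proposition \ref{high}, we have $|u|_4\leq C\e$. The frame \eqref{frame} thus remains well defined, and $\nabla y$ stays in a compact subset of $\mathcal U$. For fixed $\e$, the bounds \eqref{XX0} and \eqref{a} also control $y$ in $C^2$ on bounded time intervals. By Proposition \ref{koch}, the solution cannot break down while these hypotheses hold.
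\end{remark}

\begin{proof}[Proof of Theorem \ref{thmA}]
The function $y(t/\lambda)$ solves \eqref{elasto} with $(\e,\delta,\omega_0)$ replaced by $(\lambda\e,\delta/\lambda,\omega_0/\lambda)$. Choosing $\lambda$ large in terms of $\Lambda$, we may assume that $|\omega_0|\leq1$ and that $\delta$ is smaller than a given constant. Since $|M|$ is conserved, we can take $M_{\max}=|\II|+1$. We choose $m=N=3$.

At $t=0$, the quantities $a$ and $R-I$ are $O(\e\delta)$. As $\Pi(\omega_0\times x)=0$, we get $|u|_4\leq C\e\delta$ and $|p|_3\leq C\delta$. Hence $X_0(0)\leq C(1+\delta/\e)$. As long as $\e X_0\leq c_0$, the function $\varphi=1+E^{1/2}$ satisfies $\dot\varphi\leq C\e\varphi^2$ by \eqref{dE}, and $\varphi(0)\leq C(1+\delta/\e)$. Therefore $\varphi\leq2\varphi(0)$ for $t\leq c/(\delta+\e)$.

On this interval $\e X\leq C(\delta+\e)\leq c_0/2$. A continuity argument and Remark \ref{continue} give the bound on $T^*$. Finally $|u|_4+\e|p|_3\leq C\e^2(1+X)$, and \eqref{estA} follows from \eqref{coef} and $\dot u=p-Bu$.
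\end{proof}

\section{Long time existence for a thrown body}\label{sec4}
We now take the data $y(0)=x$, $\partial_ty(0)=0$. They are compatible, because the loads vanish for $t\leq0$. Let $(R_*,M_*)$ be the solution of the rigid model with the same loads, starting from $(I,0)$.

\begin{theorem}\label{thmB}
For every $L>0$ there are $\e_0,C>0$ such that, for $\e\leq\e_0$,
$$T^*>T_\e:=L\e^{-2}|\log\e| .$$
For $0\leq t\leq1$, one has $|u|_6+|R-R_*|+|M-M_*|\leq C\e^2$. For $1\leq t\leq T_\e$, one has
\begin{equation}\label{estB}
|u-\e^2w_M|_6+|\omega-\nabla H_\e(M)|+|H_\e(M(t))-H_\e(M(1))|\leq C\e^4 .
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}[label=--,itemsep=0pt]
\item The loads need not be small, and the rotation need not be stable. In particular, the body may flip about its intermediate axis.
\item If $\II$ is a multiple of the identity, $M$ is constant for the Euler top. By \eqref{estB}, $M(1+s/\e^2)$ converges instead, locally uniformly in $s\geq0$, to a solution of $dM/ds=-M\times\nabla K(M)$. For such motions of the pole of nearly spherical bodies, see \cite{novikov}.
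\end{itemize}
\end{remark}

\subsection{An adiabatic invariant}
Let $\cH=V^1\times V^0$ and $\cH_-=V^0\times V^{-1}$, with norms $\|\cdot\|$ and $\|\cdot\|_-$. We consider a smooth family of symmetric operators $A(t):V^1\to V^{-1}$ and a smooth function $\omega(t)$ such that
\begin{equation}\label{adhyp}
\|\partial_t^j(A-A_0)\|_{V^1\to V^{-1}}\leq C_0\e^2,\qquad|\partial_t^j\omega|\leq C_0,\qquad0\leq j\leq3 .
\end{equation}
With $B=B_\omega$, the generator of \eqref{model} is
$$G:\cH\to\cH_-,\qquad G(v,r)=(r-\e Bv,\,-Av-\e Br).$$

\begin{proposition}\label{action}
For small $\e$, there are quadratic forms $\cF_t$ on $\cH$ such that
\begin{equation}\label{Fequiv}
c\,(\|U\|_-^2+\e\|U\|^2)\leq\cF_t(U)\leq C\|U\|^2,
\end{equation}
with the following property. If $U$ is of class $C^1$ with values in $\cH$ and solves $\e\dot U=GU+F$ with $F(t)\in\cH$, then $\cF=\cF_t(U(t))$ satisfies
\begin{equation}\label{dF}
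\dot\cF\leq C\e^2\cF+C\e^{-1}\cF^{1/2}\|F\| .
\end{equation}
The constants depend only on $C_0$ and on the body.
\end{proposition}

The conservation of action is a classical principle; see \cite{ghl} for a rigorous result on wave equations with a slowly varying speed. Our corrections are given by resolvent integrals, as in the adiabatic theory of Nenciu \cite{nenciu} and Sj\"ostrand \cite{sjostrand}.

\begin{proof}
\textbf{Step 1: the resolvent.}\qquad For $U=(v,r)$ and $U'=(v',r')$, we define
$$\sigma(U,U')=(v,r')-(r,v'),\qquad h(U,U')=(Av,v')+(r,r')-\e(Bv,r')-\e(Bv',r).$$
The form $\sigma$ identifies $\cH_-$ with the dual of $\cH$, and it is antisymmetric on $\cH$. The form $h$ is a scalar product on $\cH$, uniformly equivalent to the standard one, and
\begin{equation}\label{hG}
h(U,U')=\sigma(GU,U').
\end{equation}
By \eqref{adhyp}, the forms $\partial_t^jh$ with $1\leq j\leq3$ and the operator $\dot G:\cH\to\cH_-$ have norm $O(\e)$.

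For real $s$, we have $\sigma((G-s)U,U)=h(U,U)$. By the Lax--Milgram theorem, $\cR_s=(G-s)^{-1}$ exists and is bounded from $\cH_-$ to $\cH$, uniformly in $s$. If $U\in\cH$ and $Y=\cR_sU$, then $GY\in\cH$ and $h(Y,GY)=\sigma(GY,GY)=0$. Hence $h(U,U)\geq s^2h(Y,Y)$. Since $\partial_t\cR_s=-\cR_s\dot G\cR_s$, we obtain
\begin{equation}\label{res}
\|\cR_s\|_{\cH\to\cH}\leq\frac C{1+|s|},\qquad\|\partial_t\cR_s\|_{\cH\to\cH}\leq\frac{C\e}{1+|s|}.
\end{equation}
We also have
\begin{equation}\label{adjoint}
\sigma(U,\cR_sF)=\sigma(F,\cR_{-s}U)\qquad\text{for }U\in\cH,\ F\in\cH_- .
\end{equation}
Indeed, with $Y=\cR_sF$ and $Y'=\cR_{-s}U$, both sides are equal to $h(Y,Y')-s\sigma(Y,Y')$.

\medskip
\textbf{Step 2: the action.}\qquad Let $J=G^{-1}$, restricted to $\cH$. By \eqref{hG}, $h(JU,U')=\sigma(U,U')$. Thus $J$ is bounded and skew-adjoint for $h$. Let $|J|=(-J^2)^{1/2}$. Since $\cR_s=J(1-sJ)^{-1}$, the spectral theorem gives
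$$\cN_0(U):=\int_\R h(\cR_sU,\cR_sU)\,ds=\pi\,h(|J|U,U).$$
The norms $\|JU\|$ and $\|U\|_-$ are equivalent, and $|J|^2\leq C|J|$. Hence
\begin{equation}\label{N0}
c\|U\|_-^2\leq\cN_0(U)\leq C\|U\|^2 .
\end{equation}
We claim that
\begin{equation}\label{coriolis}
|(\dot Bv,r)|\leq C\cN_0(U).
\end{equation}
Write $(\dot Bv,r')+(\dot Bv',r)=h(\mathsf bU,U')$, with $\mathsf b$ self-adjoint for $h$. The left side is bounded by $C(|v|_0|r'|_0+|r|_{-1}|v'|_1)\leq C\|JU\|\|U'\|$. Therefore $\mathsf b^2\leq C^2|J|^2$. The square root is operator monotone, so $|\mathsf b|\leq C|J|$. This proves \eqref{coriolis}.

\medskip
\textbf{Step 3: the corrections.}\qquad For a bounded bilinear form $b$ on $\cH$ and $n\in\{0,1,2\}$, let
$$\cQ_n[b](U)=\int_\R b(\cR_s^{n+1}U,\cR_{-s}U)\,ds .$$
In this step, $\partial_t$ denotes the derivative at fixed $U$. By \eqref{res}, the integral converges absolutely, and
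\begin{equation}\label{Qbound}
|\cQ_n[b](U)|\leq C\|b\|\|U\|^2,\qquad\big|\partial_t(\cQ_n[b])(U)-\cQ_n[\dot b](U)\big|\leq C\e\|b\|\|U\|^2 .
\end{equation}
We have $h(\cR_sU,\cR_sU)=\sigma(U,\cR_sU)$. By \eqref{adjoint} and \eqref{hG}, the time derivative of this expression is
$$-\sigma(U,\cR_s\dot G\cR_sU)=-\sigma(\dot G\cR_sU,\cR_{-s}U)=-\dot h(\cR_sU,\cR_{-s}U).$$
Therefore
\begin{equation}\label{dtN0}
\partial_t\cN_0=-\cQ_0[\dot h].
\end{equation}

When $GU\in\cH$, let $\cL\cQ(U)$ denote the derivative of a quadratic form $\cQ$ at $U$ in the direction $GU$. Since $h(Y,GY)=0$ for $Y=\cR_sU$, we have $\cL\cN_0=0$. Moreover $\cR_{\pm s}GU=U\pm s\cR_{\pm s}U$. For $n\geq1$, the terms with a factor $s$ cancel, and we find
\begin{equation}\label{homological}
\cL\cQ_n[b](U)=\int_\R b(\cR_s^nU,\cR_{-s}U)\,ds+\int_\R b(\cR_s^{n+1}U,U)\,ds=\cQ_{n-1}[b](U).
\end{equation}
The second integral vanishes because $n\cR_s^{n+1}=\partial_s(\cR_s^n)$ and $\cR_s\to0$ as $|s|\to\infty$.

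We now set
$$\cN=\cN_0+\e\cQ_1[\dot h]-\e^2\cQ_2[\ddot h].$$
Recall that the derivatives of $h$ are $O(\e)$. By \eqref{Qbound}, we have $|\cN-\cN_0|\leq C\e^2\|U\|^2$. By \eqref{Qbound}, \eqref{dtN0} and \eqref{homological},
$$\partial_t\cN=-\cQ_0[\dot h]+\e\cQ_1[\ddot h]+O(\e^3\|U\|^2),\qquad\e^{-1}\cL\cN=\cQ_0[\dot h]-\e\cQ_1[\ddot h].$$
Hence
\begin{equation}\label{dN}
|\partial_t\cN+\e^{-1}\cL\cN|\leq C\e^3\|U\|^2 .
\end{equation}

\medskip
\textbf{Step 4: conclusion.}\qquad Let $\cF_t(U)=\cN(U)+\e h(U,U)$. This form is equivalent to $\cN_0(U)+\e\|U\|^2$, so \eqref{Fequiv} follows from \eqref{N0}. The form $h(U,U)$ is annihilated by $\cL$. By \eqref{adhyp} and \eqref{coriolis},
$$\e|\dot h(U,U)|=\e\,|(\dot Av,v)-2\e(\dot Bv,r)|\leq C\e^3\|U\|^2+C\e^2\cN_0(U).$$
With \eqref{dN}, this gives $|\partial_t\cF_t+\e^{-1}\cL\cF_t|\leq C\e^2\cF_t$. It applies to a solution, since $GU=\e\dot U-F\in\cH$. By the Cauchy--Schwarz inequality for the positive form $\cF_t$, the source contributes at most $2\e^{-1}\cF_t(U)^{1/2}\cF_t(F)^{1/2}$. This proves \eqref{dF}.
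\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
We take $m=5$ and
$$M_{\max}=1+\int_0^1\sup\big\{|\tau(t,R,u)|:R\in SO(3),\ |u|_{L^\infty}\leq1\big\}\,dt .$$
The integer $N\geq13$ is chosen in Step 3. Until then, all constants are independent of $N$ and $L$, and $\e\leq\e_0(N)$. By Lemma \ref{slow} (3), $v$ and $r$ vanish at $t=0$. Hence $X(0)\leq C\e^N$ by \eqref{XX0}. We work on an interval $[0,T]$, with $T\leq T_\e$ and $T<T^*$, on which
\begin{equation}\label{boot}
|M|\leq M_{\max},\qquad X\leq\e^3 .
\end{equation}
Then $|u|_{L^\infty}\leq1$, and \eqref{balance} improves the first bound to $|M|\leq M_{\max}-1$. We have to improve the second one.

\medskip
\textbf{Step 1: the throw.}\qquad By \eqref{dE}, $\dot E\leq C\e E+C\e^{N-1}E^{1/2}$. Therefore
\begin{equation}\label{throw}
E^{1/2}\leq C\e^{N-1}\qquad\text{for }t\leq1 .
\end{equation}

\medskip
\textbf{Step 2: the weak norm for $t\geq1$.}\qquad We write $\gamma-\bar\gamma=\e^2A_1v+\gamma^\sharp$, with
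$$A_1=\int_0^1\partial_u^2\kappa(\bar\mu,\e^2\bar w+\theta\e^2v)\,d\theta,\qquad\gamma^\sharp=\partial_u\kappa(\mu,\e^2w)-\partial_u\kappa(\bar\mu,\e^2w).$$
The operator $A_1$ is symmetric and bounded on $V^0$. By \eqref{vib}, $U=(v,r)$ solves $\e\dot U=GU+F$, with
$$A=\nabla^*\tilde\bA\nabla+\e^2A_1,\qquad F=(F_1,F_2-\gamma^\sharp).$$
Let us check \eqref{adhyp}. For $j\leq3$, the bound \eqref{boot} gives $|\partial_t^jv|_3+|\partial_t^jr|_2\leq\e^{-j}X\leq1$. We differentiate \eqref{slowode} and \eqref{coef} successively. This shows that the first three time derivatives of $\xi$ and $\omega$ are bounded, and so are those of $\bar w$ and $\bar q$ in $V^{10}$. Since $H^3\subset W^{1,\infty}$, the bounds \eqref{adhyp} follow from the formulas for $\tilde\bA$ and $A_1$.

As $|w|_1\leq C$, formula \eqref{zeta} gives $|\mu-\bar\mu|\leq C\e^3\|U\|_-$ and $|\zeta|\leq C\e^2\|U\|_-$. There is no torque for $t\geq1$, so $|Z-\bar Z|\leq C|\omega-\bar\omega|\leq C|\zeta|$. By \eqref{F12}, we get $\|F\|\leq C(\e^3\|U\|_-+\e^N)$. Proposition \ref{action} then yields
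\begin{equation}\label{weak}
\dot\cF\leq C\e^2\cF+C\e^{N-1}\cF^{1/2}.
\end{equation}

\medskip
\textbf{Step 3: the strong norm for $t\geq1$.}\qquad By interpolation, Young's inequality and \eqref{Fequiv},
$$|v|_5+|r|_4\leq C\|U\|^{1/5}X^{4/5}\leq C\e X+C\e^{-4}\|U\|\leq C\e X+C\e^{-9/2}\cF^{1/2}.$$
Inserting this and \eqref{boot} in \eqref{dE}, we find
$$\dot E\leq C\e^2E+C\e^2E^{1/2}(\e^{-11}\cF)^{1/2}+C\e^{N-1}E^{1/2}.$$
We combine this with \eqref{weak}. The quantity $\cE=E+\e^{-11}\cF$ satisfies
$$\dot\cE\leq C\e^2\cE+C\e^{N-7}\cE^{1/2},$$
and $\cE(1)^{1/2}\leq C\e^{N-7}$ by \eqref{throw} and \eqref{Fequiv}. Gronwall's lemma gives a constant $C_1$, independent of $N$ and $L$, such that
$$X(t)\leq C\e^{N-9}e^{C_1\e^2t}\leq C\e^{N-9-C_1L}\qquad\text{on }[0,T].$$
We fix $N\geq13+C_1L$. For small $\e$ we get $X\leq C\e^4\leq\e^3/2$. A continuity argument and Remark \ref{continue} show that $T^*>T_\e$ and that \eqref{boot} holds on $[0,T_\e]$.

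\medskip
\textbf{Step 4: the expansions.}\qquad Constants may now depend on $L$. By Lemma \ref{slow} (1) and \eqref{boot},
$$|w-w_M-A_0^{-1}\ell|_6\leq C\e^2,\qquad|q|_5\leq C\e,\qquad|\mu-M|\leq C\e^4 .$$
On $[0,1]$, the pair $(R,M)$ thus solves the rigid model up to $O(\e^2)$, and Gronwall's lemma gives the first estimate of the theorem.

For $t\geq1$ we have $\ell=0$, which gives the bound on $u-\e^2w_M$. From $K=\frac12(\gamma_0,A_0^{-1}\gamma_0)$, we deduce
$$(\gamma_0,w_M)=-2K,\qquad(\partial_{M_i}\gamma_0,w_M)=-\partial_{M_i}K .$$
A Taylor expansion in \eqref{coef} then gives
$$\omega_i=\partial_{M_i}H_0+\e^2(\partial_{M_i}\gamma_0,w_M)+O(\e^4)=\partial_{M_i}H_\e(M)+O(\e^4).$$
Finally, the total energy in the frame of the center of mass is constant for $t\geq1$. It is equal to
$$\kappa(\mu,\e^2w)+\frac{\e^2}2(q,q)+\e^{-2}\int W(I+\e^2\nabla w)=H_0(M)+\e^2(\gamma_0,w_M)+\e^2K(M)+O(\e^4).$$
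The right side is $H_\e(M)+O(\e^4)$, which completes the proof of \eqref{estB}.\qed

\section{The time of validity of the Euler top}\label{sec5}
We keep the setting of Theorem \ref{thmB}. Let $(R_e,M_e)$ and $(R_c,M_c)$ be the solutions of the Euler top and of the corrected top \eqref{top} which coincide with $(R,M)$ at the time of release $t=1$.

\begin{theorem}\label{thmC}
Assume that $M_*(1)$ lies on a nonconstant periodic orbit of $\dot M=M\times\II^{-1}M$, with period $T_*$. For every $L>0$ there are $\e_0,c,C>0$ such that, for $\e\leq\e_0$,
\begin{equation}\label{C1}
|R-R_c|(t)+|M-M_c|(t)\leq C\e^4t\qquad\text{for }1\leq t\leq T_\e,
\end{equation}
and
\begin{equation}\label{C2}
c\min(1,\e^2t)\leq\sup_{[1,t]}|R-R_e|\leq C\min(1,\e^2t)\qquad\text{for }1+2T_*\leq t\leq T_\e .
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis excludes only the steady rotations and the separatrices. If $\II$ is not a multiple of the identity, these form a closed set of measure zero. The lower bound in \eqref{C2} requires no further condition on the body.
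\end{remark}

A direct use of Gronwall's lemma would lose too much on these times. We use instead the almost conservation of $H_\e$, through the following lemma.

\begin{lemma}\label{shadow}
Let $\eta\geq0$, $\beta>0$ and $|M(1)-M_*(1)|$ be small. Suppose that $\dot R=R\hat\omega$ and $\dot M=M\times\omega$ on $[1,T]$, with
$$|\omega-\nabla H_\eta(M)|+|H_\eta(M)-H_\eta(M(1))|\leq\beta .$$
Let $(\tilde R,\tilde M)$ solve \eqref{top} for the Hamiltonian $H_\eta$, with the same data at $t=1$. Then $|R-\tilde R|+|M-\tilde M|\leq C\beta t$ on $[1,T]$, where $C$ does not depend on $T$, $\eta$ or $\beta$.
\end{lemma}

\begin{proof}
Along the periodic orbit, the vectors $M$ and $\II^{-1}M$ are independent. In a neighborhood of it there is thus an angle $\theta\in\R/\mathbb Z$ such that $(|M|,H_\eta,\theta)$ is a system of coordinates, uniformly for small $\eta$. Moreover, $\theta$ increases along the flow of $H_\eta$ at a rate bounded from below. Since $|M|$ is constant and $H_\eta(M)$ varies by at most $\beta$, the point $M(t)$ stays in this neighborhood.

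Define $s(t)$ continuously by $s(1)=1$ and $\theta(\tilde M(s(t)))=\theta(M(t))$. Comparing the coordinates gives $|M(t)-\tilde M(s(t))|\leq C\beta$. Differentiating the definition of $s$ then gives $|\dot s-1|\leq C\beta$. The angular velocity of $t\mapsto\tilde R(s(t))$ is therefore
$$\dot s\,\nabla H_\eta(\tilde M(s))=\omega+O(\beta).$$
It follows that the derivative of $R(t)\tilde R(s(t))^T$ is $O(\beta)$, so $|R(t)-\tilde R(s(t))|\leq C\beta t$. Since $|s(t)-t|\leq C\beta t$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By \eqref{estB}, Lemma \ref{shadow} applies with $(\eta,\beta)=(\e,C\e^4)$ and with $(\eta,\beta)=(0,C\e^2)$. This gives \eqref{C1} and the upper bound in \eqref{C2}.

For the lower bound we compare the two tops. We move the time of release to $0$. After a left multiplication, we may assume that $R_c(0)=R_e(0)=I$. Let $M_1$ be the common initial momentum, so that $R_cM_c=R_eM_e=M_1$. The functions $M_c$ and $M_e$ are periodic, and their periods $T_c$ and $T_e$ are $T_*+O(\e^2)$. We set
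$$d_n=|R_c(nT_c)-R_e(nT_c)| .$$

\textbf{Step 1: one period.}\qquad On $[0,T_c]$ the two solutions differ by $O(\e^2)$. Since $K$ is homogeneous of degree four, $M_c\cdot\omega_c=2H_0(M_c)-4\e^2K(M_c)$. Since $H_0$ is quadratic and $H_0(M_e)=H_0(M_1)$,
$$M_c\cdot\omega_e=H_0(M_c)+H_0(M_e)-H_0(M_c-M_e)=H_0(M_c)+H_0(M_1)+O(\e^4).$$
The conservation of $H_\e(M_c)$ gives $H_0(M_c)-H_0(M_1)=\e^2(K(M_c)-K(M_1))$. Altogether,
\begin{equation}\label{sign}
M_c\cdot(\omega_c-\omega_e)=-\e^2\big(3K(M_c)+K(M_1)\big)+O(\e^4)\leq-c\e^2,
\end{equation}
because $K>0$ away from the origin. Now $Q=R_cR_e^T$ satisfies $\dot Q=\widehat{R_c(\omega_c-\omega_e)}\,Q$. Hence
$$Q(T_c)=I+\hat\chi+O(\e^4),\qquad\chi=\int_0^{T_c}R_c(\omega_c-\omega_e)\,dt .$$
By \eqref{sign}, $M_1\cdot\chi\leq-c\e^2$. Therefore $d_1=|Q(T_c)-I|\geq c\e^2$.

\medskip
\textbf{Step 2: many periods.}\qquad The rotations $R_c(T_c)$ and $R_e(T_e)$ fix $M_1$ and differ by $O(\e^2)$. Thus they commute, and $R_c(T_c)=R_e(T_e)\exp(\psi\hat M_1)$ with $\psi=O(\e^2)$. Let $\vartheta=T_c-T_e=O(\e^2)$. By periodicity of the angular velocities,
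$$R_c(nT_c)=R_e(T_e)^n\exp(n\psi\hat M_1),\qquad R_e(nT_c)=R_e(T_e)^nR_e(n\vartheta).$$
Consequently
$$d_n=|\exp(n\psi\hat M_1)-R_e(n\vartheta)|=n\,|\psi\hat M_1-\vartheta\dot R_e(0)|+O(n^2\e^4)=nd_1+O(n^2\e^4).$$
There is therefore $c_1>0$ such that $d_n\geq cn\e^2$ for $1\leq n\leq c_1\e^{-2}$.

We return to the original time variable. Given $t\geq1+2T_*$, let $n\geq1$ be the integer part of $\min((t-1)/T_c,\,c_1\e^{-2})$. By \eqref{C1}, at the time $1+nT_c\leq t$ we have
$$|R-R_e|\geq d_n-C\e^4(1+nT_c)\geq cn\e^2\geq c\min(1,\e^2t).$$
This proves the lower bound in \eqref{C2}.
\end{proof}

\appendix
\section{Classical results on Sobolev spaces}
For a function of $(t,x)$ and integers $0\leq n\leq s$, we set $\|\phi\|_{s,n}=\sum_{j=0}^n|D^j\phi|_{s-j}$, at a fixed time.

\begin{proposition}\label{products}
The following estimates hold, with constants independent of $\e$.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
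\item If $0\leq k\leq\min(k_1,k_2)$ and $k_1+k_2-k\geq2$, then $|\phi\psi|_k\leq C|\phi|_{k_1}|\psi|_{k_2}$.
\item If $s\geq2$, then $\|\phi\psi\|_{s,n}\leq C\|\phi\|_{s,n}\|\psi\|_{s,n}$.
\item Let $s\geq2$, and let $\Phi(x,P)$ be smooth for $x\in\overline\Omega$ and $P$ near $0$. Then $\phi\mapsto\Phi(x,\phi)$ is smooth, with bounded derivatives, on a small ball of $H^s$. If $\|\phi\|_{s,n}$ and $\|\psi\|_{s,n}$ are small, then $\|\Phi(x,\phi)-\Phi(x,\psi)\|_{s,n}\leq C\|\phi-\psi\|_{s,n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Point (1) and the first part of (3) are the standard product and composition rules in dimension three \cite{taylor}. Point (2) follows from (1) and Leibniz' rule. Next, $D^j\Phi(x,\phi)$ is a sum of terms $\partial_P^k\Phi(x,\phi)D^{j_1}\phi\cdots D^{j_k}\phi$ with $j_1+\dots+j_k=j$. They are bounded in $H^{s-j}$ by (1). We apply this bound to $\partial_P\Phi$, and conclude with the mean value formula and (2).
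\end{proof}

\section{Results on the traction problem}
The first statement collects consequences of Korn's inequality and of elliptic regularity for the linear traction problem \cite[Chapters 4 and 10]{mclean}.

\begin{proposition}\label{elliptic}
One has $(A_0\phi,\phi)\geq c|\phi|_1^2$ on $V^1$, so $A_0:V^1\to V^{-1}$ is an isomorphism. If $k\geq0$ and $(\lambda,\phi)=\int\lambda_1\cdot\phi+\int_{\partial\Omega}\lambda_2\cdot\phi$, then
$$|A_0^{-1}\lambda|_{k+2}\leq C\big(|\lambda_1|_k+|\lambda_2|_{H^{k+1/2}(\partial\Omega)}\big).$$
Moreover, $|A_0^{-1}\nabla^*P|_{k+1}\leq C|P|_k$ for $k\geq0$, and the norms $|A_0^{-1}\cdot|_{k+2}$ and $|\cdot|_k$ are equivalent on $V^k$ for $k\geq-1$.
\end{proposition}

No balance condition is needed on $\lambda$. Indeed, testing only against $V^1$ amounts to subtracting from $\lambda_1$ the field $\rho(b_1+b_2\times x)$ which balances the load. The bound for $\nabla^*P$ follows by integration by parts when $k\geq1$. For the last claim, note that $A_0\phi=\lambda\in V^0$ implies $\rho\lambda=-\operatorname{div}(\bA_0\nabla\phi)$.

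The second statement is the local existence theorem of Koch \cite[Theorem 1.1]{koch}, specialized to \eqref{elasto}; see also \cite{beigwp,aa} for its use in elasticity.

\begin{proposition}\label{koch}
Fix $\e>0$, and consider smooth compatible data with $\nabla y(0,x)\in\mathcal U$ on $\overline\Omega$. Then \eqref{elasto} has a unique maximal solution $y\in C^\infty([0,T^*)\times\overline\Omega)$. If $T^*<\infty$, then either $\nabla y$ leaves every compact subset of $\mathcal U$, or the norm of $y$ in $C^2([0,t]\times\overline\Omega)$ is unbounded as $t\to T^*$.
\end{proposition}

The symmetry required in \cite{koch} holds because $S=\partial_PW$. The required G\aa rding inequality follows from \eqref{hyp}, Korn's inequality and a partition of unity, when $d_0$ is small. The theorem is stated there in each Sobolev space of sufficiently high order, with a continuation criterion which does not depend on the order. This gives the smooth version above.

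\end{document}
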